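\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mathpazo}
\usepackage[colorlinks=true,citecolor=green!50!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{{\color{green!50!black}\emph{#1}}}
\newcommand{\defs}{\overset{\mathsf{def}}{=}}
\newcommand{\bubleq}{\leq_{\mathsf{bub}}}
\newcommand{\Poset}{\mathbf{P}}
\newcommand{\Lattice}{\mathbf{L}}
\newcommand{\JI}{\mathsf{J}}
\newcommand{\MI}{\mathsf{M}}
\newcommand{\Shuf}{\mathsf{Shuf}}
\newcommand{\Bub}{\textbf{\textsf{Bub}}}
\def\pbf{\mathbf{p}}\def\ubf{\mathbf{u}}\def\vbf{\mathbf{v}}\def\wbf{\mathbf{w}}

\title{Bubble Lattices: A Direct Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

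\begin{document}

\begin{abstract}
T.~McConville and H.~M\"uhle defined the bubble order on shuffle words and proved that it is an extremal, semidistributive lattice which is constructable by interval doublings. We give a short, self-contained proof of their theorem. We encode shuffle words so that the bubble order becomes a componentwise order, and read off an explicit sequence of doublings. All four assertions follow from this one sequence.
\end{abstract}

\maketitle

\section{Introduction}

C.~Greene's \emph{shuffle words} are the words that occur when $x_1x_2\cdots x_m$ is turned into $y_1y_2\cdots y_n$ by deleting $x$'s and inserting $y$'s~\cite{greene}. If an $x$ may also trade places with a $y$ that directly follows it, then the resulting order on these words is the \emph{bubble order} $\Bub(m,n)$ of T.~McConville and H.~M\"uhle~\cite{bubble}. The purpose of this article is to give a simpler proof of their main result.

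\begin{theorem}[{\cite[Theorem~1.1]{bubble}}]\label{thm:main}
Let $m,n\geq 0$. The poset $\Bub(m,n)$ is a lattice, and this lattice is extremal, semidistributive and constructable by interval doublings.
\end{theorem}

The original proof, which is the only earlier one we know for general $m$ and $n$, has several stages. It describes the order by inversion sets, determines the covering pairs, and obtains joins from a study of minimal upper bounds. It then classifies the irreducible elements to get extremality. Finally, it analyzes the polygonal intervals in six cases, so that an edge-labeling criterion of A.~Garver and T.~McConville~\cite[Proposition~2.5]{garver} yields the existence of a sequence of doublings.

We write the doublings down instead. For each letter $x_i$ we record the index of the nearest $y$ to its left. In these coordinates the bubble order is componentwise (Lemma~\ref{lem:order}). It follows that the words into which $x_1$ can be inserted directly after $y_t$ form an interval of a copy of $\Bub(m-1,n)$ (Lemma~\ref{lem:recursion}), and so $n+1$ interval doublings lead from $\Bub(m-1,n)$ to $\Bub(m,n)$ (Lemma~\ref{lem:layers}). The lattice property and semidistributivity come with the doublings, and extremality follows by counting them. We never have to determine the covering pairs, joins, irreducible elements or polygons of $\Bub(m,n)$, and we need no labeling criterion. The standard facts on doubling that we use are reproved in Lemma~\ref{lem:day}, so the proof depends on no outside result.

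The pattern of doublings is borrowed from earlier work. C.~Combe used it for the Hochschild lattices~\cite[Theorem~2.3]{combe}, which are the case $n=1$. H.~M\"uhle extended it in \cite[Section~4]{words} to a different family, the $(m,n)$-word lattices of V.~Pilaud and D.~Poliakova~\cite{pilaud}, and Lemma~\ref{lem:layers} is an abstract form of his argument. The general relation between doublings and extremality was worked out by A.~Segovia~\cite[Theorem~1.2]{segovia}. Our contribution is the encoding and the recursion in Section~\ref{sec:order}, which make these ideas applicable to all bubble lattices.

\section{Preliminaries}

\subsection{Posets and Lattices}

All posets are finite. Products are ordered componentwise, subsets carry the induced order, and $[k]\defs\{1,2,\ldots,k\}$. The \defn{length} $\ell(\Poset)$ of a poset $\Poset$ is the largest $k$ for which there is a chain $c_0<c_1<\cdots<c_k$.

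Let $\Lattice$ be a lattice with least element $\hat0$ and greatest element $\hat1$. It is \defn{semidistributive} if $a\vee b=a\vee c$ implies $a\vee b=a\vee(b\wedge c)$, and the dual implication holds as well. An element is \defn{join-irreducible} if it is not the join of a (possibly empty) set of strictly smaller elements; \defn{meet-irreducible} elements are defined dually. These elements form the sets $\JI(\Lattice)$ and $\MI(\Lattice)$. Every element is the join of the join-irreducibles below it, so their number increases strictly along a chain. Together with the dual statement, this gives
\begin{equation}\label{eq:length}
	\ell(\Lattice)\leq\lvert\JI(\Lattice)\rvert
	\quad\text{and}\quad
	\ell(\Lattice)\leq\lvert\MI(\Lattice)\rvert.
\end{equation}
If both are equalities, then $\Lattice$ is \defn{extremal}~\cite{markowsky}.

\subsection{Interval Doublings}

The \defn{doubling} of $\Lattice$ by an interval $I=[p,q]$ is the following subposet of $\Lattice\times\{0,1\}$:
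\begin{equation}\label{eq:doubling}
	\Lattice[I]\defs\bigl\{(u,0)\mid u\leq q\bigr\}\cup\bigl\{(u,1)\mid u\not\leq q\;\text{or}\;u\in I\bigr\}.
\end{equation}
For $I=\Lattice$ this is the whole product. A lattice is \defn{constructable by interval doublings} if, up to isomorphism, repeated use of this operation produces it from the one-element lattice. The construction is due to A.~Day, and the next lemma is well known; see \cite{day} and the summary in \cite[Section~2.5]{segovia}.

\begin{lemma}\label{lem:day}
The poset $\Lattice[I]$ is a lattice. It has at most one more join-irreducible and at most one more meet-irreducible element than $\Lattice$. If $\Lattice$ is semidistributive, then so is $\Lattice[I]$.
\end{lemma}
\begin{proof}
Let $\pi\colon\Lattice[I]\to\Lattice$ be the projection. The elements of $I$ have two preimages and all others have one. We have $a\leq b$ if and only if $\pi(a)\leq\pi(b)$ and it is not the case that $a\in I\times\{1\}$ and $b\in I\times\{0\}$. This description shows that doubling commutes with reversing the order, so each statement below comes with its dual.

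The set $\Lattice[I]$ contains $(\hat0,0)$. It is closed under componentwise joins, because the first condition on $u$ in \eqref{eq:doubling} is preserved by joins and the second by going up. Hence $\Lattice[I]$ is a lattice, and $\pi$ preserves joins and, dually, meets.

Let $\sigma(u)$ be the least preimage of $u$. Its second entry is $0$ exactly when $u\leq q$, so $\sigma$ preserves joins. Every element of $\Lattice[I]$ has the form $\sigma(u)$ or $\sigma(u)\vee(p,1)$, and is therefore a join of members of $\sigma(\JI(\Lattice))\cup\{(p,1)\}$. Thus this set contains $\JI(\Lattice[I])$.

Finally, let $\Lattice$ be semidistributive, let $d=a\vee b=a\vee c$ in $\Lattice[I]$, and put $e=a\vee(b\wedge c)$. Then $e\leq d$ and $\pi(e)=\pi(d)$. If $e\neq d$, then $e=(u,0)$ and $d=(u,1)$ for some $u\in I$. So $a$ has second entry $0$, which forces $b$ and $c$ to have second entry $1$. Since $\pi(b),\pi(c)\leq u\leq q$, both $b$ and $c$ lie in $I\times\{1\}$. This gives $(p,1)\leq b\wedge c\leq(u,0)$, which is impossible.
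\end{proof}

\subsection{Shuffle Words}

Let $X=\{x_1,\ldots,x_m\}$ and $Y=\{y_1,\ldots,y_n\}$ be disjoint alphabets. A \defn{shuffle word} is a word over $X\cup Y$ in which the letters from $X$ have strictly increasing indices, and so do the letters from $Y$. Letters may be missing. On the set $\Shuf(m,n)$ of shuffle words we allow three kinds of \defn{moves}:
\begin{itemize}
	\item deleting a letter of $X$;
	\item inserting a letter of $Y$, provided that the result is a shuffle word;
	\item transposing two adjacent letters $x_iy_t$ into $y_tx_i$.
\end{itemize}
We write $\ubf\bubleq\vbf$ if a possibly empty sequence of moves leads from $\ubf$ to $\vbf$. This is the \defn{bubble order}, and $\Bub(m,n)\defs\bigl(\Shuf(m,n),\bubleq\bigr)$.

\section{The Order Relation of $\Bub(m,n)$}\label{sec:order}

For $\ubf\in\Shuf(m,n)$ let $S(\ubf)\defs\{t\in[n]\mid y_t\;\text{occurs in}\;\ubf\}$. For $i\in[m]$, the \defn{height} of $x_i$ in $\ubf$ is
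\begin{displaymath}
	h_i(\ubf)\defs\begin{cases}
		0, & \text{if $x_i$ occurs with no letter of $Y$ to its left},\\
		t, & \text{if $x_i$ occurs and $y_t$ is the last letter of $Y$ to its left},\\
		n+1, & \text{if $x_i$ does not occur}.
	\end{cases}
\end{displaymath}
For instance, $x_2y_1y_3x_4x_5y_4\in\Shuf(5,4)$ has $S=\{1,3,4\}$ and heights $(5,0,5,3,3)$. These data determine the word: it starts with the $x$'s of height $0$, and then lists each $y_t$ with $t\in S$, followed by the $x$'s of height $t$.

The next lemma replaces the description by inversion sets in \cite[Lemma~3.1]{bubble}. The rightmost insertion in its proof is the one used for the $\mathbf{y}$-filling in \cite[Section~4.1]{bubble}.

\begin{lemma}\label{lem:order}
For $\ubf,\vbf\in\Shuf(m,n)$, the relation $\ubf\bubleq\vbf$ is equivalent to
\begin{equation}\label{eq:order}
	S(\ubf)\subseteq S(\vbf)\quad\text{and}\quad h_i(\ubf)\leq h_i(\vbf)\;\text{for all}\;i\in[m].
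\end{equation}
In particular, $\bubleq$ is a partial order.
\end{lemma}
\begin{proof}
No move shrinks $S$ or lowers a height, so \eqref{eq:order} is necessary. Conversely, assume \eqref{eq:order}. We apply moves to $\ubf$ that preserve \eqref{eq:order} until we reach $\vbf$.

First delete the letters of $X$ that do not occur in $\vbf$. Then insert each $y_t$ with $t\in S(\vbf)\setminus S(\ubf)$ directly before the first letter of $Y$ with a larger index, or at the end if there is none. These insertions change no height. Now $\ubf$ and $\vbf$ have the same letters.

If $\ubf\neq\vbf$, take the largest $i$ with $h_i(\ubf)<h_i(\vbf)$, and put $t=h_i(\vbf)$. Then $x_i$ and $y_t$ occur in $\ubf$, in this order. The letter directly after $x_i$ in $\ubf$ cannot be some $x_k$, because we would get $k>i$ and $h_k(\ubf)=h_i(\ubf)<h_i(\vbf)\leq h_k(\vbf)$. So it is some $y_s$ with $s\leq t$. Transposing $x_iy_s$ raises $h_i(\ubf)$ to $s$ and changes no other height. After finitely many such steps we have $\ubf=\vbf$.
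\end{proof}

Now let $m\geq1$, and let $\mathbf{B}$ be the subposet of $\Bub(m,n)$ formed by the words without $x_1$. Shifting the indices of the $x$'s shows that $\mathbf{B}\cong\Bub(m-1,n)$. We single out the following elements of $\mathbf{B}$, of which $\pbf_0$ is the least element:
\begin{displaymath}
	\pbf_0=\pbf_{n+1}\defs x_2\cdots x_m
	\quad\text{and}\quad
	\pbf_t\defs y_tx_2\cdots x_m\quad\text{for}\;t\in[n].
\end{displaymath}

\begin{lemma}\label{lem:recursion}
For $m\geq 1$ and $n\geq 0$, we have
\begin{displaymath}
	\Bub(m,n)\cong\bigl\{(\ubf,t)\in\mathbf{B}\times\{0,1,\ldots,n+1\}\mid\pbf_t\bubleq\ubf\bigr\}.
\end{displaymath}
\end{lemma}
\begin{proof}
Send $\wbf$ to $\bigl(\ubf,h_1(\wbf)\bigr)$, where $\ubf$ is $\wbf$ with $x_1$ removed if it occurs. This removal affects neither $S$ nor $h_2,\ldots,h_m$, so the map is an isomorphism onto its image by Lemma~\ref{lem:order}.

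Let $\ubf\in\mathbf{B}$. The pairs $(\ubf,0)$ and $(\ubf,n+1)$ are the images of $x_1\ubf$ and $\ubf$. For $t\in[n]$, the pair $(\ubf,t)$ is in the image exactly when $x_1$ can be inserted directly after $y_t$, that is, when $y_t$ occurs in $\ubf$ with no letter of $X$ to its left. This says that $t\in S(\ubf)$ and $h_i(\ubf)\geq t$ for all $i\geq2$, which by Lemma~\ref{lem:order} means $\pbf_t\bubleq\ubf$.
\end{proof}

\section{Lattice Properties of $\Bub(m,n)$}

\subsection{Interval-Constructability of $\Bub(m,n)$}

Every poset of the shape found in Lemma~\ref{lem:recursion} can be built by doublings, one layer at a time.

\begin{lemma}\label{lem:layers}
Let $\Lattice$ be a lattice, and let $p_0,p_1,\ldots,p_k\in\Lattice$ with $p_0=\hat0$. Then
\begin{displaymath}
	\Poset\defs\bigl\{(u,s)\in\Lattice\times\{0,1,\ldots,k\}\mid p_s\leq u\bigr\}
\end{displaymath}
arises from $\Lattice$ by $k$ interval doublings, and $\ell(\Poset)\geq\ell(\Lattice)+k$.
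\end{lemma}
\begin{proof}
Let $\Poset_t\defs\{(u,s)\in\Poset\mid s=0\;\text{or}\;s>t\}$, so that $\Poset_k\cong\Lattice$ and $\Poset_0=\Poset$. For $t=k,k-1,\ldots,1$ we double $\Poset_t$ by its interval $I_t\defs\bigl[(p_t,0),(\hat1,0)\bigr]$. The elements below $(\hat1,0)$ are those with $s=0$. By \eqref{eq:doubling}, $\Poset_t[I_t]$ is therefore the componentwise order on the triples
\begin{displaymath}
	(u,0,0)\;\text{with}\;u\in\Lattice,\qquad
	(u,0,1)\;\text{with}\;p_t\leq u,\qquad
	(u,s,1)\;\text{with}\;s>t,\;p_s\leq u.
\end{displaymath}
The last two entries range over the chain $(0,0)<(0,1)<(t+1,1)<\cdots<(k,1)$. Renaming this chain as $0<t<t+1<\cdots<k$ turns $\Poset_t[I_t]$ into $\Poset_{t-1}$.

For the second claim, extend a longest chain of $\Lattice\times\{0\}$ by $(\hat1,1),\ldots,(\hat1,k)$.
\end{proof}

\begin{proposition}\label{prop:construction}
Let $m,n\geq0$ and $N=n+m(n+1)$. Then $\Bub(m,n)$ arises from the one-element lattice by $N$ interval doublings, and its length is at least $N$.
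\end{proposition}
\begin{proof}
We use induction on $m$. The poset $\Bub(0,n)\cong\{0,1\}^n$ has length $n$, and is obtained by doubling the whole lattice $n$ times. For $m\geq1$, the poset $\mathbf{B}\cong\Bub(m-1,n)$ is a lattice by the induction hypothesis and Lemma~\ref{lem:day}. By Lemmas~\ref{lem:recursion} and~\ref{lem:layers}, another $n+1$ doublings produce $\Bub(m,n)$ and increase the length by at least $n+1$.
\end{proof}

\begin{example}
For $\Bub(2,1)$ we start with the five words that begin with $x_1$; they form a copy of the pentagon $\Bub(1,1)$. Doubling all of it adds the five words without $x_1$. Doubling the interval $\{x_1y_1x_2,\,x_1y_1\}$ then adds the two remaining words, $y_1x_1x_2$ and $y_1x_1$.
\end{example}

\subsection{Semidistributivity and Extremality of $\Bub(m,n)$}

It only remains to compare the number of doublings with the length.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
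By Proposition~\ref{prop:construction}, $\Lattice=\Bub(m,n)$ is constructable by $N$ interval doublings, and $\ell(\Lattice)\geq N$. The one-element lattice is semidistributive and has no irreducible elements. By Lemma~\ref{lem:day}, $\Lattice$ is thus a semidistributive lattice with $\lvert\JI(\Lattice)\rvert\leq N$ and $\lvert\MI(\Lattice)\rvert\leq N$. Now \eqref{eq:length} gives
\begin{displaymath}
	\ell(\Lattice)=\lvert\JI(\Lattice)\rvert=\lvert\MI(\Lattice)\rvert=N=mn+m+n,
\end{displaymath}
so $\Lattice$ is extremal.
\end{proof}

\subsection{Relation to Hochschild Lattices}

For $n=1$, the tuple $\bigl(\lvert S(\ubf)\rvert,h_m(\ubf),\ldots,h_1(\ubf)\bigr)$ is the triword that \cite[Proposition~4.19]{bubble} assigns to $\ubf$ in order to identify $\Bub(m,1)$ with a Hochschild lattice. Question~4.21 of \cite{bubble} asks for such a realization by integer tuples for all $n$. Lemma~\ref{lem:order} provides one with $m+n$ coordinates, once $S(\ubf)$ is replaced by its indicator vector.

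Fewer coordinates do not suffice, because the words with all heights in $\{0,n+1\}$ form a Boolean lattice of rank $m+n$, whose order dimension is $m+n$. This recovers the fact that $\Bub(m,n)$ has order dimension $m+n$, which was stated as \cite[Conjecture~4.24]{bubble} and proved by Segovia~\cite{segovia}.

\end{document}
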